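\documentclass[prl,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\iso}{\chi_4^{\rm iso}}
\newcommand{\Var}{{\rm Var}}
\newcommand{\Ent}{{\rm Ent}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{Dynamic heterogeneity in glassy materials: Lower bounds from the loss of memory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations and experiments indicate that glassy slowing down comes with growing spatial correlations of the dynamics. We prove that in a broad class of stochastic models it must. For lattice models in dimension $d\ge2$ with bounded, finite-range interactions and activated single-spin moves, the four-point susceptibility at time $\tau$ is at least of order $(\tau\dot C)^2(T\ln\tau)^{1/(d-1)}$, where $C$ is the two-time correlator. Super-Arrhenius relaxation with bounded stretching therefore forces a dynamic length to diverge. We show that the exponent $1/(d-1)$ is optimal, and obtain a bound of the same kind, with a smaller exponent, for Brownian soft spheres.
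\end{abstract}

\maketitle

\hfill {\it Les jours s'en vont je demeure}

\hfill Apollinaire \\

Supercooled liquids, dense emulsions and frustrated magnets can slow down by many orders of magnitude while their pair correlations barely change~\cite{review}. Their dynamics does change: it becomes heterogeneous, with fast and slow regions whose size is measured by four-point functions~\cite{chi4}. Berthier's lecture notes~\cite{source} draw two conclusions from the numerical and experimental evidence. The slowing down goes together with a growing dynamic length, and this growth should be modest because relaxation is activated. Our purpose is to turn the first conclusion into a theorem, and to find how modest the growth can be.

Consider $N$ spins or particles whose configuration $X_t$ follows a Markov dynamics obeying detailed balance, in equilibrium at temperature $T=1/\beta$. Let $Q=Q(X_0,X_t)$ be a bounded function of the initial and final configurations, for instance the overlap $\sum_x\sigma_x(0)\sigma_x(t)$. We write
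\be
C(t)=\frac{\langle Q\rangle}{N},\qquad
\chi_4(t)=\frac{\Var\,Q}{N}=\iso(t)+\delta_4(t),\qquad
\iso(t)=\frac{\langle\Var(Q|X_0)\rangle}{N}.
\ee
The isoconfigurational part $\iso$ measures fluctuations between runs with the same start, and $\delta_4\ge0$ those between starts~\cite{jack}. Both grow on cooling in simulations~\cite{mahajan}.

Two general results are closest to ours. Berthier and coworkers~\cite{science,jcp} showed that $\chi_4\ge T^2(\partial_TC)^2/c_P$ for Newtonian dynamics. As they stress, this does not apply to Brownian or Monte Carlo dynamics, although an analogous bound in terms of the density derivative of $C$ does. These inequalities rest on fluctuations of the initial enthalpy or volume, so they concern $\delta_4$ and give nothing once these quantities are fixed. Montanari and Semerjian~\cite{MS} proved for spin models that a diverging relaxation time requires a diverging point-to-set length, which is a static quantity. They left open its relation to the four-point length, and the treatment of particles with Langevin dynamics. To our knowledge, no general diverging lower bound on $\chi_4$ in terms of the relaxation time has been established for stochastic dynamics.

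Three questions thus remain. Can a spin model become arbitrarily slow while $\chi_4$ stays bounded? Can a liquid? And if $\chi_4$ has to grow, what is the slowest possible growth?

To answer the first question, take $N=L^d$ spins with $q$ states on a periodic lattice, $d\ge2$. We assume that the energy $H$ is a sum of terms, each involving spins at mutual distance at most $r$ in the maximum norm. We also assume that any change of a single spin modifies $H$ by at most $J$ and occurs at a rate of at least $e^{-J/T}$. Disorder and many-body couplings are allowed, as are additional moves obeying detailed balance.

\begin{theorem}
Let $\theta=\max(J/T,\ln q,1)$ and
\be
\ell(t)=\left\lfloor\left(\frac{\ln t}{(2r+6)\,\theta}\right)^{1/(d-1)}\right\rfloor .
\ee
For every $Q$ and every $t\ge1$ such that $1\le\ell(t)\le L$,
\be
\chi_4(t)\ \ge\ \iso(t)\ \ge\ \frac{[t\dot C(t)]^2}{(4dr+2)\ln q}\;\ell(t).
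\label{main}
\ee
\end{theorem}

The factor $t\dot C$ is the slope of the correlator against $\ln t$. For a stretched exponential $C=fe^{-(t/\tau)^b}$, its magnitude at $t=\tau$ is $fb/e$. As long as $fb$ stays away from zero, Eq.~(\ref{main}) gives, at low temperature and in a large system,
\be
\chi_4(\tau)\ \ge\ {\rm const}\times\left[\frac{E(T)}{J}\right]^{1/(d-1)},\qquad E(T)=T\ln\tau .
\label{act}
\ee
Hence $\chi_4$ diverges whenever the activation energy does. A Vogel--Fulcher law in three dimensions requires at least $\chi_4\propto(T-T_0)^{-1/2}$. Arrhenius behaviour forces no growth, as independent two-level systems show.

A length follows directly. If $Q=\sum_xQ_x$ with local terms $|Q_x|\le1$, pairs of sites within distance $\xi$ contribute at most $(2\xi+1)^d$ to $\chi_4$. The smallest radius $\xi_4$ that accounts for half of $\chi_4$ therefore obeys $(2\xi_4+1)^d\ge\chi_4/2$.

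The proof follows the memory that the system keeps of its initial state, measured by the mutual information per spin or particle,
\be
s(t)=I(X_0;X_t)/N .
\ee
Information shared by configurations at different times has been used before to define the configurational entropy~\cite{FKL}. We show that a system with little memory cannot relax without large fluctuations, and then that a finite-dimensional system has little memory at long times.

\begin{lemma}
For an irreducible finite Markov chain obeying detailed balance, or for the Brownian dynamics defined below, and for $0<u<t$,
\be
\iso(t)\,[s(u)-s(t)]\ \ge\ 2\,(t-u)^2\,\dot C(t)^2 .
\label{tur}
\ee
\end{lemma}

This is the thermodynamic uncertainty relation for relaxation processes~\cite{tur}, in the form for state observables due to Koyuk and Seifert~\cite{KS}, applied at fixed $X_0$. The averaged entropy production is then the loss of memory. We include a direct proof.

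\medskip\noindent{\it Proof.}
Let $\pi$ be the Gibbs measure, $\cL$ the generator and $k(y,z)$ the rates. With $\Delta f=f(z)-f(y)$, the Dirichlet form is $\cE(f,g)=\frac12\sum_{y,z}\pi(y)k(y,z)\Delta f\Delta g$. Fix $X_0=x$. For $0<v<t$, let $h_v$ be the density of $X_v$ with respect to $\pi$, and let $g_v=e^{(t-v)\cL}Q(x,\cdot)$. For every such $v$,
\be
\partial_t\langle Q\rangle_x=\pi(h_v\cL g_v)=-\cE(h_v,g_v).
\ee
Define
\be
V_v=\partial_v\,\pi(h_vg_v^2)=\frac12\sum_{y,z}\pi(y)k(y,z)[h_v(y)+h_v(z)](\Delta g_v)^2,\qquad
\Sigma_v=-\partial_v\,\pi(h_v\ln h_v)=\cE(h_v,\ln h_v).
\ee
Since $(a-b)\ln(a/b)\ge2(a-b)^2/(a+b)$, the Cauchy--Schwarz inequality gives $\cE(h_v,g_v)^2\le V_v\Sigma_v/2$. For Brownian dynamics the same inequality follows from $\cE(h,g)=\pi(\nabla h\cdot\nabla g)$, $V=2\pi(h|\nabla g|^2)$ and $\Sigma=\pi(|\nabla h|^2/h)$.

Now $\int_u^tV_v\,dv\le\Var(Q|X_0=x)$, and the average of $\Sigma_v$ over $x$ is $-N\dot s(v)$. Integrate $|\partial_t\langle Q\rangle_x|\le(V_v\Sigma_v/2)^{1/2}$ over $v\in[u,t]$, average over $x$, and apply Cauchy--Schwarz again. \eop

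Equation~(\ref{tur}) has a familiar reading. Partition configuration space into basins, and let $Ns_c$ be the entropy of the basin label. The chain rule gives $s(u)\le s_c+s_{\rm in}(u)$, where $Ns_{\rm in}(u)$ is the mutual information conditioned on the basin of $X_u$. Thus $\iso\ge2(t-u)^2\dot C^2/[s_c+s_{\rm in}(u)]$. When the memory inside basins is lost well before $t$, this is an inequality version of the Adam--Gibbs postulate that cooperative regions contain of order $1/s_c$ particles~\cite{AG}, with $\iso$ as their size. Since the bounds of Refs.~\cite{science,jcp} concern $\delta_4$, they can be added to ours wherever both apply.

\begin{lemma}
Under the hypotheses of Theorem 1, $s(t/2)\le(2dr+1)\ln q/\ell(t)$.
\end{lemma}

Theorem 1 follows from the two lemmas with $u=t/2$. Lemma 2 is a quantitative form of Holley's free-energy argument~\cite{holley}; a related block estimate for the critical Ising model appears in Ref.~\cite{hu}. We combine the corridor decomposition used to limit information storage in local codes~\cite{BPT} with the classical canonical-path bound on relaxation in a box~\cite{martinelli}. We write $\Ent_\mu h=\mu(h\ln h)-\mu(h)\ln\mu(h)$ and use two standard facts~\cite{BGL}. For a product measure, $\Ent$ is at most the sum of the averaged entropies in each factor. Also, by Rothaus' lemma,
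\be
\Ent_\mu h\le[2+\ln(1/\min\mu)]\,\Var_\mu\sqrt h .
\label{rothaus}
\ee

\medskip\noindent{\it Proof.}
Put $\ell=\ell(t)$. Consider a box $\Lambda$ with sides at most $\ell$, so that it has at most $n=\ell^d$ sites. Freeze the spins outside, and let $\mu$ be the Gibbs measure inside and $\cE_\Lambda$ the Dirichlet form of the single-spin moves in $\Lambda$.

Join two configurations $x,y$ of the box by replacing the spins of $x$ with those of $y$ in lexicographic order. At a given step, let $z$ be the current configuration and $z'$ the complementary mixture of $x$ and $y$. Let $S$ be the set of replaced sites within distance $r$ of an unreplaced one, so that $|S|\le(r+1)\ell^{d-1}$. If $x=y$ on $S$, then $H(z)+H(z')=H(x)+H(y)$, term by term. Changing $y$ on $S$ affects only $H(y)$ and $H(z)$, so in general
\be
\mu(x)\mu(y)\le e^{2\theta|S|}\mu(z)\mu(z').
\ee
At each step, $(x,y)\mapsto(z,z')$ is a bijection. Applying Cauchy--Schwarz along the paths in $\Var_\mu f=\frac12\sum_{x,y}\mu(x)\mu(y)[f(x)-f(y)]^2$, summing over $z'$, and using the lower bound on the rates, we get
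\be
\Var_\mu f\le n\,e^{(2r+3)\theta\ell^{d-1}}\,\cE_\Lambda(f,f).
\ee
The bracket in Eq.~(\ref{rothaus}) is at most $4n\theta$, and $4\cE_\Lambda(\sqrt h,\sqrt h)\le\cE_\Lambda(h,\ln h)$. Hence
\be
\Ent_\mu h\le K\,\cE_\Lambda(h,\ln h),\qquad K=\theta\,\ell^{2d}\,e^{(2r+3)\theta\ell^{d-1}} .
\label{box}
\ee

Next, label coordinates from $0$ to $L-1$, and let $W$ be the set of sites having some coordinate in $\{0,\dots,r-1\}$ modulo $\ell$. These corridors contain at most $2drN/\ell$ sites. Given the spins in $W$, the measure $\pi$ is a product over boxes with sides at most $\ell$. The chain rule and Eq.~(\ref{box}) give
\be
\Ent_\pi h_v\le\Ent_\pi\,\pi(h_v|\sigma_W)+K\,\cE(h_v,\ln h_v).
\ee
Averaged over $X_0$, the first term on the right is the mutual information between $X_0$ and the corridor spins at time $v$, which is at most $|W|\ln q$. Therefore
\be
s(v)\le\frac{2dr\ln q}{\ell}-K\dot s(v).
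\ee
As $s(0)\le\ln q$, integration gives $s(t/2)\le(2dr/\ell+e^{-t/2K})\ln q$. Finally, $2\theta\le e^\theta$ and $\ell^{2d+1}\le\ell^{5(d-1)}\le e^{2\ell^{d-1}}$. So $2K\ell\le e^{(2r+6)\theta\ell^{d-1}}\le t$, and $e^{-t/2K}\le e^{-\ell}\le1/\ell$. \eop

No particular shape of $C(t)$ is needed. Take $u=t/2$ in Eq.~(\ref{tur}), integrate its square root over $\ln t$, and use $\int_{t_1}^{t_2}[s(t/2)-s(t)]\,d\ln t\le s(t_1/2)\ln2$. For any $t_1<t_2$, Cauchy--Schwarz gives
\be
\max_{t_1\le t\le t_2}\iso(t)\ \ge\ \frac{[C(t_1)-C(t_2)]^2}{2\ln2\;\ln(t_2/t_1)\;s(t_1/2)} .
\label{window}
\ee
It is thus enough that a finite part of the decay takes place within a bounded number of decades.

The second question concerns liquids, where the configuration is continuous and the particle number is conserved. Take $N$ particles of finitely many species, at density $\rho$ in a periodic box of side $L$, with $d\ge2$. They obey
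\be
dX_t=-\beta\nabla U(X_t)\,dt+\sqrt2\,d{\cal B}_t ,
\ee
where ${\cal B}_t$ is a standard Brownian motion. The energy $U$ is a sum of radial pair potentials that are nonnegative, Lipschitz, of finite range, and positive at zero separation. This includes mixtures of harmonic spheres, a standard model of glass-forming emulsions~\cite{witten}.

We require $Q$ to be invariant under permutations of like particles in $X_t$, as is the collective overlap. Accordingly, we shuffle the labels of like particles in $X_t$ when defining $h_t$ and $s(t)$. This commutes with the dynamics, so Lemma 1 is unchanged.

\begin{theorem}
There is $c>0$, depending only on $d$, $\rho$ and the potentials, with the following property. If $T\le1$, $1/T\le\ell\le cL$ and $\ell^{2d+1}\le cT\ln t$, then
\be
\iso(t)\ \ge\ c\,T\ell\,[t\dot C(t)]^2 .
\ee
\end{theorem}

A relaxation time that diverges at positive temperature, with bounded stretching, therefore forces $\chi_4$ to grow at least as $(\ln\tau)^{1/(2d+1)}$.

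\medskip\noindent{\it Proof.}
By Lemma 1 it suffices to show that $s(t/2)=O(\beta/\ell)$. Implied constants depend only on $d$, $\rho$ and the potentials, and $D(\cdot\|\cdot)$ denotes relative entropy. Since $X_t$ is in equilibrium, all averages of functions of $X_t$ alone are Gibbs averages.

{\it Occupation numbers.} Tile space with equal cubic cells of size of order one, so small that two particles in a cell interact with energy at least $v_0>0$. Let $n_j$ be the number of particles in cell $j$, and $u_i$ the interaction energy of particle $i$. Denote by a bar the uniform average over the position of that particle. Given the other particles, the Gibbs average of $e^{\beta u_i}$ is
\be
1\big/\,\overline{e^{-\beta u_i}}\le e^{\beta\overline{u_i}}\le e^{O(\beta)} .
\ee
Since $\beta\ge1$, Jensen's inequality gives $\langle e^{u_i}\rangle=O(1)$. A particle in cell $j$ has $u_i\ge v_0(n_j-1)$. Summing over particles and using translation invariance yields $\langle n_je^{v_0n_j}\rangle=O(1)$. Every moment of $n_j$ is thus bounded uniformly in $T$ and $L$.

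{\it Memory at time one.} Let $p$ and $p^0$ be the symmetrized densities at time one, starting from $x$, with and without forces. By Girsanov's formula,
\be
\langle D(p\|p^0)\rangle\le\tfrac14\beta^2\langle|\nabla U|^2\rangle=O(\beta^2N).
\ee
If $\gamma$ is the one-particle heat kernel and $N_a$ are the species numbers, then $p^0(y)\le\prod_i\sum_{i'}\gamma(y_i-x_{i'})/\prod_aN_a!$. The mutual information is at most the average relative entropy of $p$ with respect to the uniform law. Using $L^{dN}/\prod_aN_a!\le e^{O(N)}$ and $\ln z\le z$, we find
\be
Ns(1)\le O(\beta^2N)+\Big\langle\sum_{i,i'}\gamma(X_{1,i}-X_{0,i'})\Big\rangle=O(\beta^2N).
\ee
The last step uses the Gaussian decay of $\gamma$ and $\langle n_j(X_1)\,n_{j'}(X_0)\rangle\le\langle n_j^2\rangle$.

{\it Decomposition into boxes.} Group the cells into rectangular boxes $\Lambda$ with sides of order $\ell$, and order the boxes. Let $Y=X_v$, and let ${\bf n}$ list the number of particles of each species in each box. The chain rule gives
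\be
Ns(v)\le I(X_0;{\bf n})+\sum_\Lambda I(Y_{>\Lambda};Y_\Lambda|{\bf n},Y_{<\Lambda})+\sum_\Lambda I(X_0;Y_\Lambda|{\bf n},Y_{\ne\Lambda}).
\label{chain}
\ee
The first term is at most the entropy of ${\bf n}$, which is $O(\ln(1+\ell))$ per box.

The second term obeys an area law, as in Ref.~\cite{wolf}. The conditional joint law $P$ of $Y_\Lambda$ and $Y_{>\Lambda}$ is a product of two factors times $e^{-\beta U_\partial}$, where $U_\partial\ge0$ is their interaction. If $P'$ is the product of its marginals, then
\be
D(P\|P')+D(P'\|P)=\beta[P'(U_\partial)-P(U_\partial)]\le\beta P'(U_\partial).
\ee
Now $U_\partial\le O(1)\sum_jn_j^2$, the sum being over the $O(\ell^{d-1})$ cells near the boundary of $\Lambda$. This sum has the same mean under $P$ and $P'$. The second term is therefore $O(\beta\ell^{d-1})$ per box.

Each summand of the third term is the average of $D(\nu\|\mu)$. Here $\mu$ is the Gibbs law in $\Lambda$ given $({\bf n},Y_{\ne\Lambda})$, and $\nu\propto h_v\mu$. Set $F_\Lambda=\nu(|\nabla_\Lambda\ln h_v|^2)$, so that $\sum_\Lambda\langle F_\Lambda\rangle=-N\dot s(v)$. Let $m$ count the particles in $\Lambda$ and in the cells within interaction range of it. The energy of the particles in the box is between $0$ and $O(m^2)$, and its squared gradient is $O(m^3)$.

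The uniform law on a product of intervals of length $O(\ell)$ satisfies a logarithmic Sobolev inequality with constant $O(\ell^2)$, in any dimension. By the Holley--Stroock lemma, adding a potential of oscillation $\omega$ multiplies this constant by at most $e^{\beta\omega}$~\cite{BGL}. This gives the first of the two bounds
\be
D(\nu\|\mu)\le O(\ell^2)\,e^{O(\beta m^2)}F_\Lambda,\qquad
D(\nu\|\mu)\le O(\ell^2)\,(F_\Lambda+\beta^2m^3).
\ee
The second follows from $D(\nu\|\mu)\le D(\nu\|{\rm uniform})+O(\beta m^2)$ and the inequality for the uniform law. Use the first bound when $m\le\ell^{d+1/2}$ and the second otherwise. Since $\langle m^p\rangle=O(\ell^{dp})$ for each fixed $p$, the choice $p=4d+11$ gives $\langle m^3\,{\bf 1}_{m>\ell^{d+1/2}}\rangle=O(\ell^{d-4})$. The resulting error per box is $O(\beta^2\ell^{d-2})$, which is $O(\beta\ell^{d-1})$ because $\ell\ge\beta$.

There are $O(N/\ell^d)$ boxes, so Eq.~(\ref{chain}) becomes
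\be
s(v)\le O(\beta/\ell)-K\dot s(v),\qquad K=e^{O(\beta\ell^{2d+1})}.
\ee
For $c$ small enough, $t/2-1\ge K\ell$. Integrating from $v=1$ gives $s(t/2)\le O(\beta/\ell)+O(\beta^2e^{-\ell})=O(\beta/\ell)$. \eop

We come to the third question. A compact domain of size $\ell$ flips over a barrier of order $\ell^{d-1}$ and contributes of order $\ell^d$ to $\chi_4$. One might therefore expect the exponent in Eq.~(\ref{act}) to improve to $d/(d-1)$. In general it cannot be improved at all.

\begin{theorem}
For each $d\ge2$ there are $r$, $J$ and $c>0$ with the following property. For every large even $\ell$ there is an Ising model with periodic couplings, in the class of Theorem 1 with these $r$ and $J$, and a set ${\cal V}$ of sites of density at least $c$, such that for $Q=\sum_{x\in{\cal V}}\sigma_x(0)\sigma_x(t)$ and all sufficiently low $T$, some time $\tau$ satisfies
\be
T\ln\tau\ge c\,\ell^{d-1},\qquad|\tau\dot C(\tau)|\ge c,\qquad\sup_t\chi_4(t)\le\ell/c .
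\ee
\end{theorem}

The model stores of order $\ell^{d-1}$ bits in a volume $\ell^d$, each on a string of length of order $\ell$, behind a common barrier of order $\ell^{d-1}$. Local codes with these parameters are known~\cite{LWH}. The additional difficulty is to make the bits flip one at a time. We keep two encoded copies of the message and alter only one at a time, an idea borrowed from complexity theory~\cite{rubinstein}. A ferromagnetic gate decides which copy is free to change.

\medskip\noindent{\it Proof.}
{\it The model.} Let $n=\ell^{d-1}$. Expander codes~\cite{SS} provide constants $\kappa$ and $0<\alpha<1$ with the following property. For every large even $n$ there are $n/2$ parity checks on $n$ bits, with at most $\kappa$ checks per bit and $2\kappa$ bits per check, such that flipping $j\le\alpha n$ bits of a codeword violates at least $j$ checks. By linear algebra, there is a set $M$ of at least $n/2$ positions whose values $a\in\{\pm1\}^M$, the message, are free and determine the codeword ${\sf c}(a)$. Set
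\be
\lambda=\alpha/12,\qquad w=\lambda/4,\qquad m=\lfloor\alpha n/2\rfloor,\qquad R=\lceil32d/\alpha\rceil\,\ell .
\ee
Distinct codewords differ in more than $2m$ bits.

Consider a tube of layers $-R,\dots,R$, each a copy of $\{1,\dots,\ell\}^{d-1}$. Layer $0$ carries two sets of $n$ bits, $A$ and $B$. The checks of $A$ sit at distinct sites of layer $R$. Each bit of $A$ is joined to each of its checks by a wire, a ferromagnetic chain with one spin in each of the layers $1,\dots,R$. The wires can be laid with unit steps and at most $2\kappa$ per site. Indeed, the pairs (bit, check) split into $2\kappa$ matchings by K\"onig's theorem, and any permutation of a layer can be realized by at most $2d\ell$ rounds of disjoint nearest-neighbour exchanges~\cite{ACG}. The wires and checks of $B$ are the mirror image, ending in layer $-R$. Every site of the tube also carries a gate spin $g$.

The energy is a sum of nonnegative terms,
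\be
H=G+H_A+H_B+\delta\,\#\{i\in M:A_i\ne B_i\}.
\ee
In $H_A$, each broken bond of a wire costs $1$, including the bond that attaches it to its bit. A check is evaluated on the end spins of its wires. If violated, it costs $1$ when the gate spin at its site is $+$, and $w$ otherwise. The energy $H_B$ is the same with $+$ and $-$ exchanged.

In the gate energy $G$, unequal neighbours within a layer cost $1$. Going up a column, a pair $(+,-)$ costs $1$ and a pair $(-,+)$ costs $\lambda$. Each minus spin also costs $\epsilon_x>0$, with $\sum_x\epsilon_x\le1$. Apart from these small fields, $H$ is invariant under reflecting the tube, reversing $g$, and exchanging $A$ with $B$.

The ground states $\omega_a$ have $g\equiv+$, intact wires and $A=B={\sf c}(a)$. Let $J$ bound the energy change in a single flip, uniformly in $\ell$, and take the rates $e^{-(J+\Delta H)/2T}$. The set ${\cal V}$ consists of one wire for each $A_i$ with $i\in M$. To obtain a lattice model, dilate the tube by a constant factor so that each spin has its own site, fill the other sites with free spins, and tile space with independent copies. It suffices to study one copy, whose volume $N$ is of order $Rn$.

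{\it The gate.} A move is an unordered pair of configurations differing by one flip. Its height is the mean of $H$ at its two ends. Define the gate height of a move of $g$ in the same way, with $G$ in place of $H$. For generic $\epsilon_x$, all gate heights are distinct.

Let $\Gamma$ be the minimum, over paths from $g\equiv+$ to $g\equiv-$, of the largest gate height on the path. It is attained at a unique move $e^*$. Let $S_\pm$ be the sets reached from $g\equiv\pm$ by moves of gate height below $\Gamma$. They are disjoint, and $e^*$ joins them. Choose $\delta>0$ smaller than $w/2$, than $1/n$, and than every gap between gate heights. We claim that, for large $\ell$:

(i) $\lambda n/4\le\Gamma\le\lambda n+o(n)$.

(ii) If $g\in S_+$ and $A$ differs from a codeword in exactly $m$ bits, then $H>\Gamma+J+1$. The same holds for $S_-$ and $B$.

For the upper bound in (i), flip the layers from bottom to top, each in lexicographic order. A partly flipped layer has at most $(d-1)\ell^{d-2}=o(n)$ unequal bonds.

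Now suppose $G(g)\le2\lambda n$. Some layer then has at most $\lambda n/R$ unequal bonds. By the isoperimetric inequality of the grid, the number of minority spins in a layer is at most $\ell$ times its number of unequal bonds. This layer is therefore nearly pure: it has at most $\eta n$ minority spins, with $\eta=\lambda\ell/R\le\lambda\alpha/32d$.

An optimal path stays within $G\le2\lambda n$, and contains a configuration with exactly $n/2$ minus spins in layer $0$. That layer differs from the nearly pure one in at least $n/3$ columns, so $G\ge\lambda n/3$ there. This proves (i).

In (ii), the bits of $A$ violate at least $m$ checks. Each of these is either violated at the ends of its wires or has a broken wire. If $G>2\lambda n$, the claim follows from (i). Otherwise there is a nearly pure layer, and two cases.

If that layer is mostly $+$, then layer $R$ has at most $\eta n+2\lambda n\le3\lambda n$ minus spins, since each pair $(+,-)$ costs $1$. Hence $H_A\ge m-3\lambda n\ge3\lambda n-1$, which suffices.

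If it is mostly $-$, flip its plus spins, which raises $G$ by at most $2d\eta n+1$. Then extend this minus layer upwards and downwards, one layer at a time in lexicographic order. Extending a run of minus spins never increases the cost of a column. We thus reach $g\equiv-$ through energies at most $G(g)+2d\eta n+o(n)$. As $g\in S_+$, this quantity is at least $\Gamma$. Since $H_A\ge wm$,
\be
H\ge\Gamma-\frac{\lambda\alpha n}{16}+\frac{\lambda\alpha n}{8}-o(n)>\Gamma+J+1 .
\ee
The mirror argument applies to $S_-$ and $B$, which proves (ii).

{\it Messages change one bit at a time.} Call a move low if its height is at most $\Gamma+\delta$. A low move of $g$ has gate height at most $\Gamma$. If it is $e^*$, all wires are intact, and $A={\sf c}(a)$, $B={\sf c}(b)$ with $a,b$ differing in at most one position. Call such a move special when $a\ne b$. Special moves have height exactly $\Gamma+\delta$, and there are two for each edge $\{a,b\}$ of the hypercube $\{\pm1\}^M$.

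Let $\Omega_a$ be the set reached from $\omega_a$ by low moves that are not special. By (ii), these moves preserve the following property: either $g\in S_+$ and $A$ differs from ${\sf c}(a)$ in fewer than $m$ bits, or $g\in S_-$ and $B$ does. The sets $\Omega_a$ are therefore disjoint.

The special move with $A={\sf c}(a)$ and $B={\sf c}(b)$ lies on the following path from $\omega_a$ to $\omega_b$. Rewrite $B$ as ${\sf c}(b)$, one bit and its wires at a time, at energies at most $wn/2+O(1)<\Gamma$. Move the gate to $g\equiv-$ along a simple optimal path. Rewrite $A$ in the same way, and move the gate back. All other moves on this path have height strictly below $\Gamma+\delta$. In particular, the special move joins $\Omega_a$ to $\Omega_b$.

{\it The low-temperature limit.} Fix $\ell$, let $T\to0$, and put $\tau=e^{(\Gamma+\delta+J/2)/T}$. The measure $\pi$ becomes uniform on the ground states, and the partition function $Z$ tends to $2^{|M|}$. Moreover,
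\be
\tau\cE(f,f)=\frac1Z\sum_{\rm moves}e^{(\Gamma+\delta-{\rm height})/T}(\Delta f)^2 .
\ee
Special moves have weight one in this sum, and the other moves on the above paths have diverging weights. Cauchy--Schwarz along the paths gives, uniformly in $f$,
\be
\tau\cE(f,f)\ge[1-o(1)]\;2^{-|M|}\sum_{{\rm edges}\ \{a,b\}}2\,[f(\omega_a)-f(\omega_b)]^2 .
\label{cube}
\ee
The sum on the right, with its prefactor $2^{-|M|}$, is the Dirichlet form of independent bits flipping at rate $2$. Its eigenfunctions are $\prod_{i\in S}a_i$ for $S\subset M$, with eigenvalues $z_S=4|S|$.

Let $\phi_S$ equal $\prod_{i\in S}a_i$ on $\Omega_a$ and zero outside these sets, and let $\mu_S$ be its spectral measure for $-\tau\cL$. The total mass of $\mu_S$ tends to $1$. Since $\phi_S$ changes only across special moves and moves that are not low, $\int z\,d\mu_S=\tau\cE(\phi_S,\phi_S)\to z_S$. Also,
\be
\int\frac{d\mu_S}{1+z}=\sup_f\left\{\pi(2\phi_Sf-f^2)-\tau\cE(f,f)\right\}\le\frac1{1+z_S}+o(1).
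\ee
Here we used Eq.~(\ref{cube}), and $2\phi_Sf-f^2\le1$ on the excited states, whose total weight vanishes. These three facts imply $\int(z-z_S)^2(1+z)^{-1}d\mu_S\to0$. Therefore
\be
\langle\phi_S(X_0)\,\phi_S(X_{u\tau})\rangle\to e^{-4|S|u}.
\ee
For nonempty $S$ the convergence is uniform in $u\ge0$, because these functions are positive and decreasing, and the limit is continuous and tends to zero.

With probability tending to one, uniformly in $t$, both $X_0$ and $X_t$ are ground states, and then $Q=R\sum_{i\in M}a_i(0)a_i(t)$. The cases $|S|=1,2$ give, uniformly in $u$,
\be
C(u\tau)\to\frac{R|M|}{N}\,e^{-4u},\qquad
\chi_4(u\tau)\to\frac{R^2|M|}{N}\,(1-e^{-8u}).
\ee
Since $C$ is convex, its derivative converges too. The theorem follows from (i), $R=O(\ell)$, and the fact that $R|M|/N$ is of order one. \eop

At times of order $\tau$, the restriction to ${\cal V}$ is inessential. Replace each spin outside ${\cal V}$ by the product of two spins, each flipping at half the original rate. The products evolve as before, and all have flipped by such times with probability tending to one. Given their history, each pair then adds an independent, centred, bounded term to the overlap of all the spins. This overlap has the same limiting slope, and still $\chi_4(\tau)=O(\ell)$.

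For lattice models with activated local moves, the minimal growth of dynamic heterogeneity is thus settled. With bounded stretching, $\chi_4$ must grow as the power $1/(d-1)$ of the activation energy, and it need grow no faster. The small correlation volumes discussed in Ref.~\cite{source} are consistent with so slow a law.

The results have limits. They constrain asymptotic growth, and their constants are too small to test existing data. They do not force a divergence when the relaxation becomes infinitely stretched. Theorems 1 and 2 do not cover Newtonian dynamics, hard kinetic constraints or singular cores, and we do not claim that the exponent for soft spheres is optimal. The model of Theorem 3 is artificial, with couplings whose period grows with $\ell$, so a larger exponent may hold for more natural models. Equations~(\ref{tur}) and (\ref{window}) show one way to look for it, since any better upper bound on the memory $s(t)$ gives a better lower bound on $\chi_4$.

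\end{document}
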